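\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\C#1{{\mathcal {#1}}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness and convergence of Rothe scheme for parabolic hemivariational inequalities with almost every load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inclusion $u'+Au+\iota^*\partial j(\iota u)\ni f$, where $A$ is a coercive linear elliptic system in any dimension and the Clarke subdifferential of a Lipschitz function $j$ acts in the domain or on its boundary. No monotonicity or smallness condition is imposed. We prove a dichotomy for almost every load $f\in L^2(0,T;V^*)$, in the sense of prevalence. If $\partial j$ is single-valued almost everywhere, then the solution is unique for all initial data, depends on them H\"older continuously, and is the limit of every Rothe sequence. Otherwise uniqueness fails for some initial data. For a class of laws which includes those with downward jumps, the Rothe method converges at an algebraic rate. These results follow from a theorem on equations: for every bounded Borel function $b$ and almost every $f$, the problem $u'+Au+\iota^*b(t,x,\iota u)=f$ is well posed.
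\end{abstract}

\section{Introduction}
Parabolic hemivariational inequalities (HVIs) describe diffusion combined with a nonmonotone, possibly discontinuous, source or boundary law. Laws with downward jumps are among the main reasons for which the theory was created \cite{NP}. Kalita \cite{K} proved that for every load $f\in L^2(0,T;V^*)$ a subsequence of the Rothe approximations converges to a solution. To obtain uniqueness, and convergence of the whole sequence, he assumed the relaxed monotonicity condition, which excludes such jumps. He left open whether all solutions are limits of the scheme, and whether his example with a downward jump has more than one solution.

\noindent The known approaches to uniqueness for irregular laws are the following.
\begin{itemize}
\item Energy estimates under relaxed monotonicity, that is, a one-sided Lipschitz condition. This is the standard hypothesis in the numerical analysis of HVIs and related inclusions, see \cite{K,HS,BER}.
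\item Comparison arguments for scalar equations. Feireisl and Norbury \cite{FN} obtained both uniqueness and nonuniqueness results for discontinuous sources. In particular, uniqueness cannot hold for all data.
\item Regularization by noise. Gy\"ongy and Pardoux \cite{GP} treated the one-dimensional heat equation with a measurable source and space-time white noise. Butkovsky and Mytnik \cite{BM} proved path-by-path uniqueness for it, extending Davie's theorem \cite{D} for ordinary equations. Equations in Hilbert spaces are studied in \cite{DFPR,ABGS}. The forcing in these works is white in time, so it does not belong to $L^2(0,T;V^*)$.
\item Regularization by irregular paths. Building on \cite{CG}, Galeati and Gubinelli \cite{GG} proved uniqueness for $x'=b(x)+w'$, with $b\in C^\alpha$ and a given initial value, for almost every $w\in C^\delta$, provided that $\alpha>1-1/(2\delta)$. For time-dependent fields this threshold cannot be lowered \cite{HR}. Applications of irregular paths to parabolic equations are given in \cite{CH,BW}.
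\end{itemize}

\noindent We show that for parabolic problems no forcing outside the usual energy class is needed. Let $A$ be a coercive linear system with smooth coefficients. The dimension and the number of components are arbitrary, and the law may act in the domain or on the boundary. Each of the following statements holds for almost every $f\in L^2(0,T;V^*)$.
\begin{itemize}
\item For a given bounded Borel law, the equation has exactly one solution for every initial time and every initial value in $L^2$ (Theorem \ref{thm:eq}). The jumps of the law need not be filled in.
\item For a given Lipschitz potential $j$, the HVI is uniquely solvable for all initial times and values \emph{if and only if} $\partial j$ is single-valued almost everywhere (Theorem \ref{thm:hvi}).
\item In that case all Rothe sequences converge strongly to the solution. Under a mild bound on the mean oscillation of $\partial j$ they converge at an algebraic rate (Theorem \ref{thm:rothe}).
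\end{itemize}
This answers both questions of \cite{K}, in the present setting, for almost every load. The results do not decide uniqueness for an individual load such as $f=0$, and they do not cover nonlinear operators $A$.

\noindent In the proof we add to an arbitrary load a Gaussian one which oscillates at all scales. As in \cite{D}, the resulting averaging is estimated uniformly over all candidates for a solution, and the telescoping sums that we use are a form of the nonlinear Young integration of \cite{CG}. In the energy class, with a merely bounded law, the first order estimate of the Lipschitz constant is not summable over the scales. We therefore split the Green operator into scales and expand to second order, in the spirit of \cite{GIP,Ku}. The key observation is that the divergent term is the derivative of a small local quantity with respect to a constant shift. It is controlled by integration by parts in one Gaussian variable of a coarser scale.

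\noindent Section \ref{sec:prel} recalls the tools and Section \ref{sec:prblm} states the problem. The decomposition into scales is constructed in Section \ref{sec:scales}. Section \ref{sec:random} contains the probabilistic estimates and Section \ref{sec:stab} the stability estimate. The theorems are proved in Sections \ref{sec:uniq} and \ref{sec:rothe}, and examples are given in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}
For a Lipschitz function $j$ on $\R^m$, the Clarke subdifferential $\partial j(a)$ is the convex hull of the limits of $\nabla j(a_l)$ along differentiability points $a_l\to a$. It is nonempty and compact. If $J(w)=\int j(x,w(x))\,d\nu$ on $L^2(\nu)$, with $\nu$ finite and $j(x,\cdot)$ uniformly Lipschitz, then $\xi\in\partial J(w)$ implies $\xi(x)\in\partial j(x,w(x))$ a.e.\ (\cite{C}, Theorem 2.7.5).

\noindent A subset of a separable Banach space $X$ is \emph{Haar null} if it is contained in a universally measurable set $B$ for which there is an $X$-valued random variable $F$ with $\mathbb P(f+F\in B)=0$ for all $f\in X$. A property holds for \emph{almost every} $f$, or is prevalent, if it fails only on a Haar null set \cite{Ch,HSY}. Haar null sets form a translation invariant $\sigma$-ideal and have empty interior. In finite dimension they are the Lebesgue null sets. Analytic sets and their complements are universally measurable.

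\noindent We use Hoeffding's inequality: a sum of $M$ independent centered real variables bounded by $1$ exceeds $\lambda\sqrt M$ in modulus with probability at most $2e^{-\lambda^2/2}$. We also use the entropy bound of \cite{KT}: the unit ball of $C^N$ on a cube in $\R^{1+n}$ has an $\epsilon$-net, in the supremum norm, with at most $\exp(C\epsilon^{-(1+n)/N})$ elements.

\section{Problem formulation and assumptions}\label{sec:prblm}
Let $n,m\ge1$. Let $\Omega\subset\R^n$ be a bounded domain with $C^\infty$ boundary and let $\Gamma_D\subset\partial\Omega$ be closed, possibly empty. We put $H=L^2(\Omega;\R^m)$, $V=\{v\in H^1(\Omega;\R^m):v=0\text{ on }\Gamma_D\}$, $\C V=L^2(0,T;V)$, $\C H=L^2(0,T;H)$ and $\C W=\{u\in\C V:u'\in\C V^*\}$. The following two assumptions hold throughout.
\begin{itemize}
\item[$H(A)$:] $\langle Au,v\rangle=\int_\Omega\mathbb A(x)\nabla u:\nabla v\,dx$, where $\mathbb A$ is smooth on $\overline\Omega$, and $\langle Av,v\rangle\ge\alpha\|v\|_V^2-\beta\|v\|_H^2$ for $v\in V$, with $\alpha>0$.
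\item[$H(\Sigma)$:] $\Sigma$ is a Borel set and one of the following holds.
\begin{itemize}
\item[A)] $\Sigma\subset\Omega$, $\nu$ is the Lebesgue measure, and $\overline\Sigma$ does not meet the relative boundary of $\Gamma_D$ in $\partial\Omega$.
\item[B)] $\Sigma\subset\partial\Omega$, $\nu$ is the surface measure (the counting measure if $n=1$), and $\overline\Sigma\cap\Gamma_D=\emptyset$.
\end{itemize}
\end{itemize}
The restriction or trace operator $\iota:V\to L^2(\Sigma;\R^m)$ has dense range. We write $z=(t,x)$, $Q_s=(s,T)\times\Sigma$, $Q=Q_0$, and $\mu=dt\otimes\nu$ on $Q$. On the law we will assume some of the following.
\begin{itemize}
\item[$H(b)$:] $b:Q\times\R^m\to\R^m$ is bounded and Borel.
\item[$H(j)$:] $j:\Sigma\times\R^m\to\R$ is Borel, $j(x,0)=0$, and $j(x,\cdot)$ is Lipschitz uniformly in $x$.
\item[$H(j)_1$:] $H(j)$ holds and the set $\C M=\{(x,a):\partial j(x,a)\text{ is not a singleton}\}$ is null for $\nu\otimes da$.
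\item[$H(j)_2$:] $H(j)$ holds and $o_\delta(x,a)=\operatorname{diam}\bigcup_{|a'-a|<\delta}\partial j(x,a')$ satisfies, for some $C,\gamma>0$,
$$\int_{|a-a_0|<1}o_\delta(x,a)\,da\le C\delta^\gamma\qquad(x\in\Sigma,\ a_0\in\R^m,\ 0<\delta\le1).$$
\end{itemize}
Clearly $H(j)_2$ implies $H(j)_1$. Given $f\in\C V^*$, $s\in[0,T)$ and $u_s\in H$, we look for $u\in L^2(s,T;V)$ with $u'\in L^2(s,T;V^*)$, and a reaction $\xi\in L^2(Q_s;\R^m)$, such that
\begin{equation}\label{lin}
u'+Au+\iota^*\xi=f\ \text{ on }(s,T),\qquad u(s)=u_s.
\end{equation}
We say that $u$ solves \emph{the equation} if $\xi(z)=b(z,\iota u(z))$ a.e., and that it solves \emph{the HVI} if $\xi(z)\in\partial j(x,\iota u(z))$ a.e.

\noindent If $u,\tilde u$ satisfy (\ref{lin}) with the same $f,u_s$ and with reactions bounded by $R$, then testing with $u-\tilde u$ gives
\begin{equation}\label{energy}
\|u-\tilde u\|^2_{C([s,T];H)}+\|u-\tilde u\|^2_{L^2(s,T;V)}\le CR\,\|\iota(u-\tilde u)\|_{L^\infty(Q_s)}.
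\end{equation}

\noindent\textbf{Remark 1.} $H(j)_1$ says that, for a.e.\ $x$, the function $j(x,\cdot)$ is essentially smooth in the sense of Borwein and Moors \cite{BoM}. This is the case for $C^1$ functions, differences of convex functions and semialgebraic functions.

\section{Decomposition into scales}\label{sec:scales}
We use the distance $\dist(z,z')=\max\{|t-t'|^{1/2},|x-x'|\}$ and its balls $B(z,\rho)$. Fix $\rho_0>0$ so small that $\partial\Omega$ is nearly flat at scale $200\rho_0$, and that $\Sigma$ is farther than $200\rho_0$ from the set which it avoids by $H(\Sigma)$. Put
$$\rho_i=2^{-i}\rho_0,\ d=n+2\ \text{ in case A)},\qquad \rho_i=4^{-i}\rho_0,\ d=n+1\ \text{ in case B)}.$$
In both cases, for $i\le k$,
\begin{equation}\label{geom}
\mu(B(z,\rho))\le C\rho^d,\quad \rho_i^{d-n}=C4^{-i},\quad \frac{\rho_k}{\rho_i}\le2^{i-k},\quad\Big(\frac{\rho_k}{\rho_i}\Big)^d\le8^{i-k}.
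\end{equation}
Let $N$ be a large integer, to be fixed in Lemma \ref{lem:conc}. For $\psi\in C^N(\R^{1+n})$ put
$$|\psi|_i=\max_{a+|\mathbf b|\le N}\rho_i^{2a+|\mathbf b|}\sup|\partial_t^a\partial_x^{\mathbf b}\psi|.$$
For a function on a subset of $\R^{1+n}$, $|\psi|_i$ is the infimum over its extensions.

\noindent Let $\C N_i$ be a maximal $\rho_i$-separated subset of $Q$. For $l\ge i$, a ball of radius $C\rho_i$ contains at most $C(\rho_i/\rho_l)^d$ points of $\C N_l$. Choose functions $\pi_{i,c}\ge0$, $c\in\C N_i$, supported in $B(c,2\rho_i)$, with $|\pi_{i,c}|_i\le C$ and $\sum_c\pi_{i,c}=1$ on $Q$.

\noindent An \emph{$i$-test function} with center $c\in\C N_i$ is a function $\phi$ supported in $B(c,2\rho_i)$, with $|\phi|_i\le\rho_i^{-d}$, which vanishes on $\R\times\Gamma_D$ and for $t\ge T$. Given $s$, put $E_s=\{t\le s\}\cup(\R\times\Gamma_D)$. We call $c\in\C N_i$ \emph{regular} if $\dist(c,E_s)\ge40\rho_i$. For a bounded function $X$ on $Q_s$, extended by zero to $Q$, define
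$$\|X\|_i=\sup_\phi\Big|\int_QX\phi\,d\mu\Big|,\qquad [X]=\sup_{i\ge0}2^{-i}\|X\|_i,$$
where $\phi$ runs over the $i$-test functions. We write $\|X\|_i^\circ$ for the same supremum restricted to regular centers.

\begin{lemma}\label{lem:test}
For $i\le k$ we have $\|X\|_i\le C\|X\|_k\le C\|X\|_\infty$ and $\|\psi X\|_i\le C|\psi|_i\|X\|_i$, and the same holds for the seminorms $\|\cdot\|^\circ$. Moreover
\begin{gather}
\|X\|_i\le C\sum_{l=i}^k4^{i-l}\|X\|^\circ_l+C4^{i-k}\|X\|_\infty,\label{whit}\\
[X]\le C\|X\|_{L^{2d}(Q)},\qquad\Big|\int_QX\,d\mu\Big|\le C\|X\|_i+C2^{-i}\|X\|_\infty.\label{weak}
\end{gather}
\end{lemma}
\begin{proof}
If $\phi$ is an $i$-test function, then $\pi_{k,c}\phi$ is $C(\rho_k/\rho_i)^d$ times a $k$-test function, and at most $C(\rho_i/\rho_k)^d$ of these products are nonzero. For $k>i$ their centers are regular if that of $\phi$ is. Together with the Leibniz rule this proves the first sentence.

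For (\ref{whit}) take cutoffs $\chi_l$ with $|\chi_l|_l\le C$, equal to $0$ where $\dist(\cdot,E_s)\le42\rho_l$ and to $1$ where $\dist(\cdot,E_s)\ge45\rho_l$. Write
$$\phi=\chi_i\phi+\sum_{l=i+1}^k(\chi_l-\chi_{l-1})\phi+(1-\chi_k)\phi,$$
and split the term of index $l$, $i\le l\le k$, by the functions $\pi_{l,c}$. All the centers obtained are regular, and for $l>i$ they lie within $C\rho_l$ of $E_s$. Near $\{t=s\}$ there are at most $C(\rho_i/\rho_l)^{d-2}$ of them. Centers near $\Gamma_D$ occur only in case A). There are at most $C(\rho_i/\rho_l)^{d-1}$ of them, and each piece gains a factor $C\rho_l/\rho_i$ because $\phi$ vanishes on $\Gamma_D$. So the total weight is at most $C(\rho_l/\rho_i)^2\le C4^{i-l}$. The same count gives $\int_{Q_s}|(1-\chi_k)\phi|\,d\mu\le C4^{i-k}$.

The first bound in (\ref{weak}) is H\"older's inequality. For the second one write $1=\sum_c\pi_{i,c}$. The terms whose supports meet $\R\times\Gamma_D$ or $\{t\ge T\}$ cover a set of measure at most $C\rho_i$. The others are $C\rho_i^d$ times test functions.
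\end{proof}

\noindent We recall the standard interior and boundary regularity estimate for coercive systems with smooth coefficients. Suppose that $w'+Aw=0$ weakly in the part of $B(z,\rho)\cap(\R\times\Omega)$ preceding $z$, where $\rho\le100\rho_0$, with the Dirichlet condition on the whole lateral boundary part or the natural condition on all of it. Then
\begin{equation}\label{reg}
\rho^{2a+|\mathbf b|}|\partial_t^a\partial_x^{\mathbf b}w(z)|\le C_{a,\mathbf b}\,\rho^{-(n+2)/2}\|w\|_{L^2},
\end{equation}
where the norm is taken over that part. By $H(\Sigma)$ this applies near $\Sigma$, and it also holds for the backward adjoint equation.

\begin{lemma}\label{lem:green}
For bounded $X$, the solution of $w'+Aw=\iota^*X$, $w(0)=0$, satisfies $\iota w=GX=\sum_{i\ge0}G_iX$. The integral operator $G_i$ involves only earlier times and its kernel is bounded by $C\rho_i^{-n}$. For $i\ge1$ the kernel is supported in $\{\dist(z,z')\le\rho_i\}$. Moreover
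\begin{equation}\label{green}
|G_iX|_i\le C4^{-i}\|X\|_i.
\end{equation}
\end{lemma}
\begin{proof}
Let $K(z,z')$ be the kernel of $e^{-(t-t')A}$, extended by zero for $t\le t'$. Let $z\ne z'$ lie near $\R\times\Sigma$, in a bounded time interval, and put $\rho=\min\{\dist(z,z')/4,\rho_0\}$. A source of unit $L^2$ norm supported in $B(z',\rho)$ produces a solution bounded by $C\rho$ in $L^\infty(H)$, hence by $C\rho^2$ in $L^2(B(z,\rho))$. We apply (\ref{reg}) in $z$, then duality, and then the adjoint version of (\ref{reg}) in $z'$. It follows that every derivative of $K$ of total parabolic order $a$ is bounded by $C_a\rho^{-n-a}$. Also, $K(z,\cdot)$ vanishes on $\Gamma_D$.

Split $K=\sum K_i$ by a smooth partition of unity in $z-z'$, so that $K_i$ is supported in $\{\rho_{i+2}\le\dist\le\rho_i\}$ for $i\ge1$, and $K_0$ in $\{\dist\ge\rho_2\}$. By (\ref{geom}) the kernel $K$ is $\mu$-integrable, and Duhamel's formula gives the representation. Since $\rho_i^{-n}=C4^{-i}\rho_i^{-d}$, each rescaled $z$-derivative of $K_i(z,\cdot)$ agrees on $Q$ with $C4^{-i}$ times a sum of boundedly many $i$-test functions. This proves (\ref{green}). Here, as below, smooth functions are extended across $\partial\Omega$ and the final time by cutoff and reflection.
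\end{proof}

\noindent\textbf{Remark 2.} Fix $t\in(s,T]$, use only test functions which vanish after time $t$, and restrict all functions to times up to $t$. The first sentence of Lemma \ref{lem:test}, (\ref{whit}) and (\ref{green}) remain true, with the same proofs and with constants independent of $t$. We refer to this as working \emph{with horizon $t$}.

\noindent A function $v=h-G\xi$ on $Q_s$, given together with $(s,h,\xi)$, is \emph{admissible of size $R$} if $\|\xi\|_\infty\le R$ and
$$\big|h|_{Q\cap B(c,20\rho_i)}\big|_i\le R\rho_i^{-(n+2)/2}\quad\text{for all $i$ and all regular }c\in\C N_i.$$
We write $G_{\le l}$, $G_{>l}$, $G_{(l,r]}$ for partial sums and put $v_l=h-G_{\le l}\xi$. By (\ref{green}),
\begin{equation}\label{vl}
\|v-v_l\|_\infty\le CR4^{-l},\qquad\big|v_l|_{Q\cap B(c,20\rho_i)}\big|_i\le CR2^{(n+2)i}
\end{equation}
for $l\le i+1$ and regular $c\in\C N_i$.

\section{The random load}\label{sec:random}
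Let $\eta>0$ be small. When a level $k$ is under consideration, $X\lesssim X'$ means $X\le C2^{c_0\eta k}X'$ with an absolute constant $c_0$. Only finitely many values of $c_0$ occur, none of them depends on $\eta$ or $N$, and we fix $\eta$ so that $c_0\eta\le1/2000$ for all of them.

\noindent Constants $C$ may depend on the size $R$ and on the bound of the nonlinearity. In statements which hold almost surely they may also depend on the sample. They never depend on the scales, on $s$, or on the particular admissible function. An estimate for a bounded quantity therefore needs to be proved only for large $k$.

\noindent For $k\ge1$ and $c\in\C N_k$ choose $\varphi_{k,c}$ supported in $B(c,4\rho_k)$ such that
$$\varphi_{k,c}=1\text{ on }B(c,2\rho_k),\qquad|\varphi_{k,c}|_k\le C,\qquad\int_\Omega\varphi_{k,c}(t,x)\,dx=0\text{ for all }t.$$
The last condition is arranged by placing a negative bump in the outer spatial annulus. Let $\zeta_{k,c}$ be independent standard Gaussian vectors in $\R^m$, and let $\C F_k$ be generated by those of level at most $k$. Put
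$$\sigma_k=2^{-(1+\eta)k},\qquad Z_k=\sigma_k\sum_{c\in\C N_k}\zeta_{k,c}\varphi_{k,c},\qquad Z=\sum_{k\ge1}Z_k.$$
Almost surely $\max_c|\zeta_{k,c}|\le Ck$, so the series converges uniformly. Let $Y$ be the part of the series with $\dist(c,E_0)>4\rho_k$. By the Poincar\'e inequality and the zero mean condition, these terms satisfy $\|\varphi_{k,c}\|^2_{\C W}\le C\rho_k^n$. Hence
$$\E\|Y\|_{\C W}^2\le C\sum_k\sigma_k^2\rho_k^{n-d}=C\sum_k4^{-\eta k}<\infty,$$
and $Y(0)=0$. Our random load is
$$F=Y'+AY\in\C V^*.$$

\noindent Fix $f\in\C V^*$ and let $u_f'+Au_f=f$, $u_f(0)=0$. We fix a Borel representative of $\iota u_f$. The solution of (\ref{lin}) with load $f+F$ and a bounded reaction $\xi$ satisfies
\begin{equation}\label{repr}
\iota u=\iota u_f+Z+v,\quad v=h-G\xi,\quad h=Y-Z+e^{-(t-s)A}\big(u_s-u_f(s)-Y(s)\big).
\end{equation}
The function $v$ is admissible. Indeed, on $B(c,20\rho_i)$ with $c\in\C N_i$ regular, only the levels $k<i$ contribute to $Y-Z$, and (\ref{reg}) applies to the last term of $h$. For a fixed sample, the size of $v$ is bounded in terms of $\|u_s\|_H$ and $\|\xi\|_\infty$, uniformly in $s$.

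\noindent Let $g$ be a bounded Borel function on $Q\times\R^m$. Let $\varsigma_k(z)^2$ be the variance of a component of $Z_{>k}(z)$, so that $\sigma_{k+1}\le\varsigma_k\le C\sigma_{k+1}$ on $Q$. With $\Gamma$ the standard Gaussian measure on $\R^m$, define
\begin{gather*}
S(v)(z)=g(z,Z(z)+v(z)),\\
S_k(v)(z)=\int g\big(z,Z_{\le k}(z)+v(z)+\varsigma_k(z)a\big)\,d\Gamma(a),\qquad M_k=S_k-S_{k-1}.
\end{gather*}
We denote by $D$ the derivative with respect to the value $v(z)$. Then
\begin{equation}\label{der}
|D^aS_k|+|D^aM_k|\le C2^{a(1+\eta)k}\qquad(0\le a\le3).
\end{equation}
If $v$ is $\C F_{k-1}$-measurable, then $M_k(v)(z)$ and $DM_k(v)(z)$ have conditional mean zero given $\C F_{k-1}$.

\begin{lemma}\label{lem:conc}
Let $i\le\kappa\le k$, $\kappa\ge1$ and $c\in\C N_i$. Let $\Theta$ be a set of functions $y:\R^{1+n}\to\R^{5m}$ with $|y|_i\le2^{(n+3)k}$, with the supremum distance on $B(c,20\rho_i)$. Let $X(y)$, $y\in\Theta$, be random fields on $Q\cap B(c,2\rho_i)$ such that
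\begin{itemize}
\item[$(i)$] $|X(y)|\le1$, and $y\mapsto X(y)$ is Lipschitz in the supremum norm with constant $C2^{(n+20)k}$;
\item[$(ii)$] $\E[X(y)(z)|\C F_{\kappa-1}]=0$, and among the $\zeta_{l,c'}$ with $l\ge\kappa$ the value $X(y)(z)$ depends only on those with $\dist(c',z)\le5\rho_\kappa$.
\end{itemize}
If $N=N(n,\eta)$ is large enough, then outside an event of probability at most $C\exp(-2^{\eta k})$ we have $|\int X(y)\phi\,d\mu|\lesssim2^{-3(\kappa-i)/2}$ for all $y\in\Theta$ and all $i$-test functions $\phi$ with center $c$.
\end{lemma}
\begin{proof}
Fix $y$ and $\phi$, and split the integral by a parabolic grid of size $\rho_\kappa$. There are at most $C(\rho_i/\rho_\kappa)^d$ nonzero terms, each bounded by $C(\rho_\kappa/\rho_i)^d$. They fall into boundedly many families whose members are centered and independent given $\C F_{\kappa-1}$. By Hoeffding's inequality and (\ref{geom}), the integral exceeds $2^{\eta k}2^{-3(\kappa-i)/2}$ with probability at most $C\exp(-4^{\eta k}/C)$. For large $N$, the pairs $(y,\rho_i^d\phi)$ have a $2^{-(n+22)k}$-net with at most $\exp(C2^{\eta k})$ elements. A union bound over the net and $(i)$ finish the proof.
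\end{proof}

\noindent The exceptional probabilities can be summed over all $i\le k$, all $c\in\C N_i$, and then over $k$. We will mostly use the following special case, with $\kappa=k$. Let $P,P'$ be $\C F_{k-1}$-measurable maps from $\Theta$ to fields on $Q\cap B(c,2\rho_i)$, with Lipschitz constants at most $C2^{(n+3)k}$. Then, for $a=0,1$,
\begin{align}
\Big|\int D^aM_k(Py)\phi\,d\mu\Big|&\lesssim2^{ak}2^{-3(k-i)/2},\label{ca}\\
\Big|\int\big(D^aM_k(Py)-D^aM_k(P'y)\big)\phi\,d\mu\Big|&\lesssim2^{(a+1)k}2^{-3(k-i)/2}\big(\|Py-P'y\|_\infty+2^{-10k}\big).\label{cb}
\end{align}
To obtain (\ref{cb}), divide the difference by $C\sigma_k^{-a-1}(\|Py-P'y\|_\infty+2^{-10k})$, which is $\C F_{k-1}$-measurable. By (\ref{vl}), for regular $c$ and $k$ large depending on $R$, we may take the functions $v_l$, $l\le i+1$, as components of $y$. Since the bounds are uniform in $y$, the function $v$ may depend on the sample in an arbitrary way.

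\begin{lemma}\label{lem:tail}
For every bounded Borel $g$ and every $k$, outside an event of probability at most $C2^{-k}$, all admissible $v$ satisfy
\begin{equation}\label{tail}
\|S(v)-S_k(v)\|_i\lesssim2^{-3(k-i)/2}+2^{-3k/4}\quad(i\ge0),\qquad[S(v)-S_k(v)]\le C2^{-k/2}.
\end{equation}
The constants are deterministic and depend on $g$ only through $\sup|g|$. In particular, almost surely (\ref{tail}) holds for all $k$, with a random constant.
\end{lemma}
\begin{proof}
For $k/2\le i\le k$ write
$$M_k(v)=M_k(v_i)+\sum_{l=i}^{k-1}\big(M_k(v_{l+1})-M_k(v_l)\big)+\big(M_k(v)-M_k(v_k)\big).$$
We use (\ref{ca}) for the first term, (\ref{cb}) at scale $l$ for the term of index $l$, and (\ref{der}) for the last one. With Lemma \ref{lem:test} and (\ref{vl}) this gives
$$\|M_k(v)\|_i^\circ\lesssim2^{-3(k-i)/2}+\sum_{l=i}^k2^k4^{-l}2^{-3(k-l)/2}\lesssim2^{-3(k-i)/2}.$$
By (\ref{whit}) the same bound holds for $\|M_k(v)\|_i$. For $i<k/2$ we pass to the scale $\lceil k/2\rceil$ and get the bound $2^{-3k/4}$. If $g$ is continuous, then $S_k(v)\to S(v)$ pointwise, and summation over the levels gives the first estimate for $i\le k$. For $i>k$ it is trivial.

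Suppose that the first estimate holds, with the same constants, for uniformly bounded functions $g_l$ which converge to $g$ at every point. The upper limit of their good events has probability at least $1-C2^{-k}$. On it the estimate passes to $g$, for every $v$ and every test function, by dominated convergence. Thus the class of functions with a given bound for which the estimate holds contains the continuous ones and is closed under pointwise limits. It therefore contains all the Borel ones.

The second estimate follows from the first for $i\le k$, and from boundedness for $i>k$.
\end{proof}

\noindent In the rest of this section and in the next one, $g$ is fixed and has values in $\R^m$. The \emph{defect} of an admissible function $v=h-G\xi$ is $[\xi-S(v)]$. If the defect is at most $\varepsilon$ and $l\le l'\le2l$, then (\ref{green}) and (\ref{tail}) give
\begin{equation}\label{fast}
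\sum_{i>l}\|G_i(\xi-S_{l'}(v))\|_\infty\le C2^{c_0\eta l'}2^{-l/2-3l'/2}+C\varepsilon.
\end{equation}
For large $k$ we put
$$r=\lceil0.98k\rceil,\qquad k'=\lceil1.1k\rceil.$$
The next two lemmas treat the first and the second order terms in the expansion of $M_k(v)$ around $v_r$.

\begin{lemma}\label{lem:first}
Almost surely, if $v^1,v^2$ are admissible with the same $s$ and have defects at most $2^{-10k}$, then for $\lambda\in[0,1]$ and $i\le k$,
$$\|DM_k(\lambda v^1_r+(1-\lambda)v^2_r)\|^\circ_i\lesssim2^{(3i-k)/2}+2^{-0.02k}.$$
\end{lemma}
\begin{proof}
For $i\ge r$ this is (\ref{ca}). For smaller $i$ we use the equation to predict $v_r$ from $v_l$ and $\C F_{k-1}$. Let $v$ be $v^1$ or $v^2$, let $0.3k\le l\le r$, and put $l'=\min\{k-1,\lfloor1.9l\rfloor\}$. Define
$$y^0=v_l,\qquad y^{a+1}=v_l-G_{>l}S_{l'}(y^a),\qquad p_l=v_l-G_{(l,r]}S_{l'}(y^{15}).$$
The map $G_{>l}S_{l'}$ has Lipschitz constant at most $C4^{-l}2^{(1+\eta)l'}$. This number is bounded, and it is $\lesssim2^{-l/10}$. Since $v=v_l-G_{>l}\xi$, we get from (\ref{vl}) and (\ref{fast})
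$$\|v-y^{15}\|_\infty+\|v_r-p_l\|_\infty\lesssim2^{-l/2-3l'/2}+2^{-3.5l}\lesssim2^{-l/2-3l'/2}.$$
Each application of $G_{>l}$ has range at most $\rho_l/2$. So, for regular $c\in\C N_l$, the restriction of $p_l$ to $B(c,2\rho_l)$ is an $\C F_{k-1}$-measurable Lipschitz function of the restriction of $v_l$ to $B(c,20\rho_l)$, and this function does not depend on $s$. On the same balls, the same is true of $p_{l+1}$ and $v_{l+1}$.

Put $p_l^\lambda=\lambda p_l^1+(1-\lambda)p_l^2$ and note that $p_r=v_r$. For $0.3k\le i<r$ we telescope from $p_i^\lambda$ to $p_r^\lambda$. We apply (\ref{ca}) to the first term, and (\ref{cb}) at scale $l$ with $y=(v_l^1,v_l^2,v_{l+1}^1,v_{l+1}^2,\lambda)$ to the increments. This gives
$$\|DM_k(p_r^\lambda)\|_i^\circ\lesssim2^{(3i-k)/2}+\sum_{l=i}^{r-1}4^k2^{-3(k-l)/2}2^{-l/2-3l'/2}.$$
The term of index $l$ equals $2^{k/2+l-3l'/2}$. If $l'=k-1$, it is at most $C2^{l-k}\le C2^{-0.02k}$. Otherwise it is at most $C2^{k/2-1.85l}\le C2^{-0.055k}$. Finally, for $i<0.3k$ we pass to the scale $\lceil0.3k\rceil$, at which the first term is at most $C2^{-0.05k}$.
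\end{proof}

\noindent Define
$$\Psi(v)=DM_k(v)\,G_{>r}S_{k'}(v),\qquad\Lambda(v)=\partial_a\Psi(v+a)\big|_{a=0}\quad(a\in\R^m).$$
The value $\Psi(v)(z)$ depends only on the values of $v$ in $B(z,\rho_r)$ at times not later than that of $z$. By (\ref{der}), $\Psi$ and its derivatives with respect to bounded perturbations satisfy, in the supremum norm,
\begin{equation}\label{psi}
\|\Psi\|\lesssim2^{k-2r}\le2^{-0.96k},\qquad\|\Psi'\|\lesssim2^{0.14k},\qquad\|\Psi''\|\lesssim2^{1.24k}.
\end{equation}
Although $\Lambda$ is not small pointwise, its averages are.

\begin{lemma}\label{lem:second}
Let $l=\lceil0.7k\rceil$. Almost surely, all admissible $v$ satisfy $\|\Lambda(v)\|_l^\circ\lesssim2^{-0.06k}$.
\end{lemma}
\begin{proof}
By (\ref{vl}) and (\ref{psi}), $\|\Lambda(v)-\Lambda(v_l)\|_\infty\lesssim2^{-0.16k}$. It remains to estimate $\Lambda(y)$ on a ball with regular center, uniformly for $y$ in the set $\Theta$ of Lemma \ref{lem:conc} at scale $l$.

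Put $\kappa=\lceil0.9k\rceil$. Fix a deterministic $y$ and a point $z$, and choose $c'\in\C N_\kappa$ with $\dist(z,c')\le\rho_\kappa$. Then $\varphi_{\kappa,c'}=1$ on $B(z,\rho_r)$. The value $\Psi(y)(z)$ is a function of $y+Z_{\le k-1}$, $y+Z_{\le k}$ and $y+Z_{\le k'}$ on this ball, and $\kappa\le k-1$. Hence adding $a$ to $y$ has the same effect as adding $a/\sigma_\kappa$ to $\zeta_{\kappa,c'}$. Gaussian integration by parts gives
$$\big|\E[\Lambda(y)(z)|\C F_{\kappa-1}]\big|=\sigma_\kappa^{-1}\big|\E[\Psi(y)(z)\otimes\zeta_{\kappa,c'}|\C F_{\kappa-1}]\big|\lesssim2^{0.9k-0.96k}.$$
The field $\Lambda(y)-\E[\Lambda(y)|\C F_{\kappa-1}]$, divided by its bound from (\ref{psi}), satisfies the assumptions of Lemma \ref{lem:conc}. Its integrals against $l$-test functions are therefore $\lesssim2^{0.14k}2^{-3(\kappa-l)/2}\le C2^{-0.16k}$.
\end{proof}

\section{The stability estimate}\label{sec:stab}
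\begin{prop}\label{prop:stab}
Let $g:Q\times\R^m\to\R^m$ be bounded and Borel. Almost surely, for every $R$ there is $C$ with the following property. If $v^1,v^2$ are admissible of size $R$, have the same $s$ and $h$, and have defects at most $\varepsilon$, then
$$\|v^1-v^2\|_\infty\le C\varepsilon^{1/20}.$$
\end{prop}
\begin{proof}
We write $\delta$ for the difference of the values of a quantity at $v^1$ and at $v^2$. Put $w=\delta v=-G\delta\xi$. Since $\|w\|_\infty\le C$, we may assume $0\le\varepsilon\le1$. We work with horizon $t$, as in Remark 2. The estimates of Section \ref{sec:random} remain valid, because the seminorms only decrease. Put
\begin{gather*}
\omega_{k,i}=2^{0.001k}2^{(3i-k)/2}+2^{-0.005k},\\
\Delta=\varepsilon^{1/20}+\|w\|_\infty+\sup_{k\ge1,\ i\le k}\frac{\|\delta M_k(v)\|_i}{\omega_{k,i}}.
\end{gather*}
By (\ref{tail}),
\begin{equation}\label{crude}
\|\delta M_k(v)\|_i\lesssim2^{-0.7k}\omega_{k,i},
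\end{equation}
so $\Delta$ is finite. For all $i$ and $k$ we have
\begin{equation}\label{dxi}
\|\delta\xi-\delta S_k(v)\|_i\le C\omega_{k,i}\Delta+2^{i+1}\varepsilon,\qquad|G_i\delta\xi|_i\le C2^{-0.999i}\Delta.
\end{equation}
For $i\le k$ the first bound follows by summing $\delta M_l(v)$ over $l>k$. For $i>k$ we use it with $k$ replaced by $i$, together with $\|\delta S_i(v)\|_\infty+\|\delta S_k(v)\|_\infty\le C2^{1.001i}\Delta$ and $2^{1.001i}\le\omega_{k,i}$. The same argument gives $\|\delta\xi\|_i\le C2^{1.001i}\Delta$, and the second bound follows from (\ref{green}).

\noindent\textbf{Claim.} \textit{For large $k$ and $i\le k$ we have $\|\delta M_k(v)\|_i\lesssim2^{-0.001k}\omega_{k,i}\Delta$.}

If $\varepsilon>2^{-10k}$, then $\Delta\ge2^{-k/2}$ and the Claim follows from (\ref{crude}). So let $\varepsilon\le2^{-10k}$. Then $\varepsilon\le2^{-9k}\Delta$. Put
$$q=v-v_r=-G_{>r}\xi,\qquad\tilde q=G_{>r}(\xi-S_{k'}(v)).$$
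Taylor's formula for $M_k(v-q)$ gives
\begin{equation}\label{taylor}
M_k(v)=M_k(v_r)-\Psi(v)-DM_k(v)\tilde q-\C R,
\end{equation}
where $\C R=\int_0^1(1-\lambda)D^2M_k(v-\lambda q)(q,q)\,d\lambda$. We estimate the differences of the four terms.

\emph{The remainder.} We have $|q|\le C4^{-r}$, and $|\delta q|\le C2^{-0.999r}\Delta$ by (\ref{dxi}). Hence
$$\|\delta\C R\|_\infty\lesssim\big(8^k16^{-r}+4^k4^{-r}2^{-0.999r}\big)\Delta\lesssim2^{-0.9k}\Delta.$$

\emph{The term with $\tilde q$.} By (\ref{fast}), $|\tilde q|\lesssim2^{-r/2-3k'/2}\le2^{-2.14k}$. By (\ref{green}) and (\ref{dxi}),
$$|\delta\tilde q|\le C\big(2^{-r/2-0.499k'}+4^{-r}\big)\Delta+C\varepsilon\le C2^{-1.03k}\Delta.$$
Thus $\|\delta(DM_k(v)\tilde q)\|_\infty\lesssim(4^k2^{-2.14k}+2^k2^{-1.03k})\Delta\lesssim2^{-0.03k}\Delta$.

\emph{The first order term.} We have
$$\delta M_k(v_r)=-\sum_{l\le r}\int_0^1DM_k(\lambda v_r^1+(1-\lambda)v_r^2)\,G_l\delta\xi\,d\lambda.$$
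We estimate the term of index $l$ at the scale $\max\{i,l\}$, using Lemma \ref{lem:test}, Lemma \ref{lem:first} and (\ref{dxi}). Since $0.501\cdot0.98-0.5<-0.009$, we obtain
\begin{align*}
\|\delta M_k(v_r)\|_i^\circ&\lesssim\Delta\sum_{l\le r}2^{-0.999l}\big(2^{(3\max\{i,l\}-k)/2}+2^{-0.02k}\big)\\
&\lesssim\big(2^{(3i-k)/2}+2^{-0.009k}\big)\Delta.
\end{align*}

\emph{The second order term.} Let $l=\lceil0.7k\rceil$. If $i>l$, then (\ref{psi}) gives $\|\delta\Psi(v)\|_\infty\lesssim2^{0.14k}\Delta\le2^{(3i-k)/2}\Delta$. Let $i\le l$. The functions $v^\lambda=\lambda v^1+(1-\lambda)v^2$ are admissible, and $\delta\Psi(v)=\int_0^1\Psi'(v^\lambda)[w]\,d\lambda$. By (\ref{dxi}), the oscillation of $w$ on a ball of radius $\rho_r$ is at most
$$C\Delta\sum_{a\ge0}2^{-0.999a}\min\{1,2^{a-r}\}\le C2^{-0.999r}\Delta.$$
So in $\Psi'(v^\lambda)[w](z)$ we can replace $w$ by the constant $w(z)$, and then this constant by $-G_{\le l}\delta\xi(z)$. By (\ref{psi}) and (\ref{dxi}) the total error is $\lesssim2^{0.14k-0.999l}\Delta\le2^{-k/2}\Delta$. What remains is $-\Lambda(v^\lambda)G_{\le l}\delta\xi$, and $|G_{\le l}\delta\xi|_l\le C\Delta$. Lemmas \ref{lem:test} and \ref{lem:second} now give $\|\delta\Psi(v)\|_i^\circ\lesssim2^{-0.06k}\Delta$.

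Altogether, $\|\delta M_k(v)\|_i^\circ\lesssim(2^{(3i-k)/2}+2^{-0.009k})\Delta$ for all $i\le k$. We also have $\|\delta M_k(v)\|_\infty\lesssim2^k\Delta$, and $4^{i-k}2^k\le2^{(3i-k)/2}$. So (\ref{whit}) gives the same bound for $\|\delta M_k(v)\|_i$, and the Claim is proved.

By the choice of $\eta$, the levels $k$ above a fixed one contribute at most $\Delta/2$ to the supremum in the definition of $\Delta$. The remaining levels contribute at most $C\|w\|_\infty$. Denoting by $W(t)$ the norm $\|w\|_\infty$ with horizon $t$, we conclude that
$$\Delta\le C\big(W(t)+\varepsilon^{1/20}\big).$$
By (\ref{green}) and (\ref{dxi}), for every $k$,
$$W(t)\le\|G\delta S_k(v)\|_\infty+C2^{-0.005k}\Delta+C\varepsilon.$$
We fix $k$ so large that the middle term is at most $\frac14(W(t)+\varepsilon^{1/20})$. The kernel of $G_{\le l}$ is bounded, so
$$\|G\delta S_k(v)\|_\infty\le C_k4^{-l}W(t)+C_{k,l}\int_s^tW(t')\,dt'.$$
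We fix $l$ with $C_k4^{-l}\le\frac14$. Then $W(t)\le C\varepsilon^{1/20}+C\int_s^tW$, and Gronwall's lemma completes the proof.
\end{proof}

\section{Existence and uniqueness for almost every load}\label{sec:uniq}
In each of the following proofs we fix $f\in\C V^*$ and show that a certain property holds almost surely for the load $f+F$. Each such property is obtained from a Borel condition on the load and on auxiliary variables in a Polish space (initial data, reactions, or sequences of them) by one quantifier over these variables, followed by quantifiers over integers. It therefore defines an analytic or coanalytic set of loads, and so it holds for almost every load.

\begin{thm}\label{thm:eq}
Under assumptions $H(A)$, $H(\Sigma)$ and $H(b)$, almost every $f\in\C V^*$ has the following property. For all $s\in[0,T)$ and $u_s\in H$ the equation has exactly one solution. Moreover, solutions with $\|u_s\|_H,\|\hat u_s\|_H\le R$ satisfy
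$$\|u-\hat u\|_{C([s,T];H)}+\|u-\hat u\|_{L^2(s,T;V)}\le C_{f,R}\|u_s-\hat u_s\|_H^\theta,$$
where $\theta>0$ depends only on $n$.
\end{thm}
\begin{proof}
Put $g(z,a)=b(z,\iota u_f(z)+a)$. By (\ref{repr}), the equation with load $f+F$ is equivalent to $\xi=S(h-G\xi)$.

Almost surely, for all $s$ and $u_s$, the map $\xi\mapsto S(h-G\xi)$ is weakly$*$ sequentially continuous on the ball of radius $\sup|b|$ in $L^\infty(Q_s)$. Indeed, if $\xi_l\to\xi$ weakly$*$, then $G\xi_l\to G\xi$ pointwise, so $S_k(h-G\xi_l)\to S_k(h-G\xi)$ pointwise for each $k$. By (\ref{tail}), $S_k$ approximates $S$ uniformly against any fixed test function, and the test functions span a dense subspace of $L^1(Q_s)$. For every load with this continuity property, the Schauder--Tychonoff theorem gives a solution.

Two solutions with the same initial data have the same $h$ and zero defect. They coincide by Proposition \ref{prop:stab} and (\ref{energy}).

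Now let $u,\hat u$ be solutions with reactions $\xi,\hat\xi$, and put $\epsilon=\|u_s-\hat u_s\|_H$. Let $\tilde u$ solve (\ref{lin}) with initial value $u_s$ and reaction $\hat\xi$. The difference $\tilde u-\hat u$ solves the homogeneous linear problem, so its energy norm is at most $C\epsilon$. By (\ref{tail}), (\ref{weak}) and (\ref{der}), the defect of $\tilde v=h-G\hat\xi$ satisfies
$$[S(\hat v)-S(\tilde v)]\le C2^{-k/2}+C(4^k\epsilon)^{1/(2d)}$$
for every $k$. For small $\epsilon$ we choose $2^k$ comparable to $\epsilon^{-1/4}$, which bounds the defect by a positive power of $\epsilon$. Proposition \ref{prop:stab} and (\ref{energy}) then bound $u-\tilde u$ by a positive power of $\epsilon$.
\end{proof}

\begin{thm}\label{thm:hvi}
Let $H(A)$, $H(\Sigma)$ and $H(j)$ hold.
\begin{itemize}
\item[$(a)$] If $H(j)_1$ holds, then for almost every $f\in\C V^*$ the HVI has exactly one solution for all $s\in[0,T)$ and $u_s\in H$, and the estimate of Theorem \ref{thm:eq} is valid.
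\item[$(b)$] If $H(j)_1$ fails, then for almost every $f\in\C V^*$ there are $s\in[0,T)$ and $u_s\in H$ for which the HVI has at least two solutions.
\end{itemize}
\end{thm}
\begin{proof}
Let $b^1(x,a)$ and $b^2(x,a)$ be the lexicographically largest and smallest elements of $\partial j(x,a)$. They are bounded Borel functions which differ exactly on $\C M$. Almost surely, the conclusion of Theorem \ref{thm:eq} holds for both of them with the load $f+F$. In this proof $S$ and $S_k$ refer to $g(z,a)=\mathbf 1_{\C M}(x,\iota u_f(z)+a)$.

$(a)$ Since $\C M$ is null, $S_k(v)=0$ a.e.\ for all $k$ and $v$. By Lemma \ref{lem:tail}, almost surely $S(v)=0$ a.e.\ for all admissible $v$. By (\ref{repr}), every solution of the HVI satisfies $(x,\iota u(z))\notin\C M$ for a.e.\ $z$. Thus the HVI is equivalent to the equation with $b^1$.

$(b)$ Choose a small ball $O\subset\R^n$ centered in $\Sigma$ such that $\overline{2O}\cap\Gamma_D=\emptyset$ and $\C M\cap(O\times\R^m)$ has positive measure. By Fubini's theorem there is $a\in\R^m$, depending on the sample, such that
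$$B=\{z\in Q:\ x\in O,\ (x,\iota u_f(z)+Y(z)+a)\in\C M\}$$
has positive measure. We use the partition of unity $\pi_{i,c}$ and discard the terms near $t=0$ and $t=T$. For every large $i$ we find $s$ and a nonnegative $i$-test function $\phi$, supported in $[s,s+8\rho_i^2]\times\frac32O$, with $\int_B\phi\,d\mu\ge c_1$, where $c_1>0$ does not depend on $i$. So the admissible function $v^*=Y-Z+a$ satisfies $\int S(v^*)\phi\,d\mu\ge c_1$.

Take $\psi\in V$ equal to $a$ on $2O\cap\Omega$, and put $u_s=u_f(s)+Y(s)+\psi$. Let $u^1,u^2$ be the solutions of the equations with $b^1,b^2$ and this initial value. Both solve the HVI. The function $e^{-tA}\psi-\psi$, extended by zero to $t<0$, solves the homogeneous problem in $2O\cap\Omega$. By (\ref{reg}) it is bounded by $Ct$ on $\frac32O\cap\overline\Omega$. For $t\le s+8\rho_i^2$, Lemma \ref{lem:green} gives
$$|G\xi^1|\le C\sum_l4^{-l}\min\{1,\rho_i^2/\rho_l^2\}\le Ci4^{-i}.$$
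Hence the function $v^1$ associated with $u^1$ by (\ref{repr}) satisfies $|v^1-v^*|\le Ci4^{-i}$ on the support of $\phi$. The sizes of $v^1$ and $v^*$ are bounded independently of $i$. By (\ref{tail}) and (\ref{der}) with $k=\lceil3i/2\rceil$,
$$\Big|\int(S(v^1)-S(v^*))\phi\,d\mu\Big|\lesssim2^{-3i/4}+i2^{-i/2}.$$
For large $i$ it follows that $(x,\iota u^1(z))\in\C M$ on a set of positive measure. If $u^1=u^2$, then injectivity of $\iota^*$ gives $b^1(x,\iota u^1)=b^2(x,\iota u^1)$ a.e., which is a contradiction.
\end{proof}

\noindent\textbf{Remark 3.} For $s=0$ and a fixed $u_0\in H$, existence and uniqueness for almost every load also hold for unbounded laws $b=b_0+b_1$, where $b_1$ satisfies $H(b)$, and $b_0$ is Borel, uniformly Lipschitz in $a$, with $b_0(\cdot,0)\in L^2(Q)$. Let $u^*$ solve the equation with $b_0$, $f$ and $u_0$, and put
$$g(z,a)=b(z,\iota u^*(z)+a)-b_0(z,\iota u^*(z)),$$
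so that $|g|\le C(1+|a|)$. For the load $f+F$ the equation reads $y=Y-Gg(\cdot,y)$, where $y=\iota(u-u^*)$. With the weight $e^{-\lambda t}$ and large $\lambda$, the operator with kernel $|K|$ has small norm in $L^2(Q)$ and in $L^\infty(Q)$. Since $Y$ is bounded, this gives a bound on $\|y\|_\infty$, which is also valid for the truncations $g\mathbf 1_{\{|a|\le l\}}$, $l\in\mathbb N$. It remains to apply the proof of Theorem \ref{thm:eq} to these truncations. In the same way one can add to $j$ in Theorem \ref{thm:hvi}$(a)$ a function with Lipschitz gradient, and obtain unique solvability for a fixed $u_0$.

\section{Convergence of the Rothe method}\label{sec:rothe}
Let $J(w)=\int_\Sigma j(x,w(x))\,d\nu$, let $T/\tau$ be an integer, and let $f^l_\tau$ be the mean of $f$ over $((l-1)\tau,l\tau)$. As in \cite{K}, take $u_{0\tau}\in V$ with $u_{0\tau}\to u_0$ in $H$ and $\|u_{0\tau}\|_V\le C\tau^{-1/2}$, and consider
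$$u^0_\tau=u_{0\tau},\qquad\frac{u_\tau^l-u_\tau^{l-1}}{\tau}+Au_\tau^l+\iota^*\xi^l_\tau=f^l_\tau,\qquad\xi_\tau^l\in\partial J(\iota u_\tau^l).$$
A step may have several solutions, and any of them may be chosen. We denote by $u_\tau$ the piecewise linear interpolant, and by $\bar u_\tau$, $\bar\xi_\tau$ the piecewise constant ones.

\noindent The assumptions of \cite{K}, including $H_{aux}$ C), $H(A)_1$ and $H(A)_2$, are satisfied here. By Lemmas 2 and 3 of that paper, the scheme is solvable for small $\tau$ and
\begin{equation}\label{apriori}
\|\bar u_\tau\|_{\C V}^2+\sum_l\|u^l_\tau-u^{l-1}_\tau\|_H^2\le C.
\end{equation}
By Theorems 2 and 4 there, every sequence $\tau\to0$ has a subsequence along which $u_\tau$ converges in $C([0,T];H)$, and $\bar u_\tau$ in $\C V$, to a solution of the HVI.

\begin{thm}\label{thm:rothe}
Under assumptions $H(A)$, $H(\Sigma)$ and $H(j)_1$, almost every $f\in\C V^*$ has the following property. For every $u_0\in H$ and every choice of the discrete solutions, $u_\tau\to u$ in $C([0,T];H)$ and $\bar u_\tau\to u$ in $\C V$ as $\tau\to0$, where $u$ is the unique solution of the HVI. Under $H(j)_2$, for almost every $f$ we have in addition
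$$\|u-\bar u_\tau\|_{\C H}\le C\big(\tau^{1/2}+\|u_{0\tau}-u_0\|_H\big)^\theta$$
for small $\tau$. Here $\theta>0$ depends only on $n,m,\gamma$, and $C$ depends on $f$ and on a bound for $\|u_0\|_H$ and $\|u_{0\tau}\|_H$.
\end{thm}
\begin{proof}
The first assertion follows from Theorem \ref{thm:hvi}$(a)$ and the results just quoted. For the second one we work with the load $f+F$ and put $\epsilon=\tau^{1/2}+\|u_{0\tau}-u_0\|_H$. Let $\tilde u$ solve (\ref{lin}) with initial value $u_0$ and reaction $\bar\xi_\tau$, and put $e=\bar u_\tau-\tilde u$.

We first estimate $e$ by duality. Let $-\psi'+A^*\psi=e$, $\psi(T)=0$. Maximal $L^2$ regularity \cite{dS} gives $\|\psi'\|_{\C H}+\|A^*\psi\|_{\C H}\le C\|e\|_{\C H}$. Let $\bar\psi$ be the piecewise mean of $\psi$. Then $\|\psi-\bar\psi\|_{\C H}\le C\tau\|e\|_{\C H}$, and $H(A)$ gives $\|\psi-\bar\psi\|_{\C V}\le C\tau^{1/2}\|e\|_{\C H}$. Integration by parts yields
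$$\|e\|_{\C H}^2=(u_\tau-\bar u_\tau,\psi')_{\C H}+\langle f+F,\bar\psi-\psi\rangle_{\C V^*\times\C V}+(u_{0\tau}-u_0,\psi(0))_H.$$
By (\ref{apriori}), $\|e\|_{\C H}\le C\epsilon$. Since $e$ is bounded in $\C V$, the inequality $\|\iota v\|_{L^2(\Sigma)}^2\le C\|v\|_H\|v\|_V$ gives $\|\iota e\|_{L^2(Q)}\le C\epsilon^{1/2}$.

Let $b$ be a Borel selection of $\partial j$, and let $\tilde v$ correspond to $\tilde u$ by (\ref{repr}). For every $\delta>0$,
\begin{equation}\label{res}
|\bar\xi_\tau-b(x,\iota\tilde u)|\le o_\delta(x,\iota\tilde u)+C\delta^{-1}|\iota e|\quad\text{a.e.}
\end{equation}
Put $\delta_k=2^{-(m+1)k/\gamma}$ and apply Lemma \ref{lem:tail}, at level $k$, to $g_k(z,a)=o_{\delta_k}(x,\iota u_f(z)+a)$. The exceptional probabilities are summable, so almost surely the estimates hold for all large $k$. By $H(j)_2$, the function $S_k$ associated with $g_k$ is bounded by $C\sigma_{k+1}^{-m}\delta_k^\gamma\le C2^{-k/2}$. So (\ref{weak}) with $i=\lfloor k/2\rfloor$ and (\ref{tail}) give
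$$\int_Qo_{\delta_k}(x,\iota\tilde u)\,d\mu\le C2^{-k/2}.$$
The $L^1$ norm of the left side of (\ref{res}) is therefore at most $C2^{-k/2}+C\delta_k^{-1}\epsilon^{1/2}$. For a suitable $k$ this is bounded by a positive power of $\epsilon$. By (\ref{weak}), the same is true of the defect of $\tilde v$ with respect to $b$. By the proof of Theorem \ref{thm:hvi}$(a)$, the solution $u$ has zero defect. Proposition \ref{prop:stab} and (\ref{energy}) bound $\|u-\tilde u\|_{\C H}$ by a positive power of $\epsilon$, and the assertion follows.
\end{proof}

\noindent\textbf{Remark 4.} The exponents $\theta$ given by these proofs are small, and we do not claim that they are optimal.

\section{Examples}\label{sec:ex}
\begin{itemize}
\item \textit{A boundary law with a downward jump.} Let $\Omega=(0,1)$, $\Gamma_D=\{0\}$, $\Sigma=\{1\}$ and $A=-\partial_x^2$. Let $j'(a)=a$ for $0<a<1$ and $j'(a)=0$ for $a<0$ and $a>1$. This is the potential $j_1$ of \cite{K}, for which the computations in that paper produced many discrete solutions. It satisfies $H(j)_2$ with $\gamma=1$. For almost every load the solution is unique for all initial values, and all branches of the Rothe scheme converge to it, with the estimate of Theorem \ref{thm:rothe}.

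\item \textit{Systems.} Let $m=n$ and let $A$ be the Lam\'e operator, which satisfies $H(A)$ by Korn's inequality. On the boundary take $j(x,a)=j_N(a_N)+j_T(|a_T|)$, where $a_N$ and $a_T$ are the normal and tangential parts of $a$. Let $j_N,j_T$ be Lipschitz, vanish at zero, and consist of finitely many pieces with Lipschitz derivatives. Then $H(j)_2$ holds. Theorems \ref{thm:hvi}$(a)$ and \ref{thm:rothe} apply whatever the sizes and directions of the jumps.

\item \textit{Failure of uniqueness.} Let $m=1$ and $j'=\mathbf 1_B$, where $B\subset\R$ is a Cantor set of positive measure, all of whose nonempty relatively open subsets have positive measure. Then $\partial j=[0,1]$ on $B$. For almost every load the HVI has several solutions for some initial data, while the equation with $b=\mathbf 1_B$ is well posed by Theorem \ref{thm:eq}.

\item \textit{The role of the space of loads.} Theorem \ref{thm:eq} is false with $\C H$ in place of $\C V^*$. Let $m=1$, $A=-\Delta$, $\Gamma_D=\partial\Omega$, $\Sigma=\Omega$ and $u_0=0$. Let $b(a)=1$ for $a\ge0$ and $b(a)=-1$ for $a<0$. If $f\in\C H$ and $u$ solves the equation, then $u'$ and the second space derivatives of $u$ are square integrable. Hence $u'-\Delta u=0$, and so $f=1$, a.e.\ on $\{u=0\}$. Testing with approximations of $\operatorname{sign}u$ gives $\mu(\{u\ne0\})\le\int_{\{u\ne0\}}|f|\,d\mu$. Thus $\|f\|_{L^1(Q)}\ge\mu(Q)$, and there is no solution for any load in a neighborhood of zero in $\C H$. The same computation shows that the theorem has no counterpart for the ordinary equation $u'+b(u)=f$ with $f\in L^2(0,T)$.
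\end{itemize}

\end{document}
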